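\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[One-arm exponent via an inverse-square mass]{One-arm exponent for metric graph Gaussian free field in high dimensions via an inverse-square mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

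\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Cai and Ding that, for $d>6$, the critical one-arm probability of the Gaussian free field on the metric graph $\widetilde{\Z}^d$ is of order $N^{-2}$. Like the recent proofs of Rodriguez, Shi and Zhang and of Gao, ours compares the field with a massive one. We take the mass to be the inverse square of the distance to the target, so that one comparison and a union bound replace the induction on scales. The cost of the comparison is read off a Gaussian determinant, and loop soups are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we revisit the one-arm probability of the Gaussian free field (GFF) on the metric graph. We begin with the model. Let $\{S_n\}_{n\ge0}$ be the simple random walk on $\Z^d$, $d\ge3$, and let $G(x,y)$ be its expected number of visits to $y$ when it starts from $x$. The discrete GFF $\{\phi_x\}_{x\in\Z^d}$ is the centered Gaussian field with covariance $G$. Replacing every edge $e=\{x,y\}$ by an interval $I_e$ of length $d$ gives the metric graph $\widetilde{\Z}^d$. Given $\phi$, we run on each $I_e$ an independent bridge from $\phi_x$ to $\phi_y$ of a Brownian motion with variance $2t$ at time $t$. The resulting field $\widetilde\phi$ is the GFF on $\widetilde{\Z}^d$.

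Lupu \cite{Lupu} showed that the level-set $\widetilde E^{\ge h}:=\{v\in\widetilde{\Z}^d:\widetilde\phi_v\ge h\}$ percolates if and only if $h<0$. Write $|\cdot|$ for the $\ell^\infty$ norm and $\bm0$ for the origin, and let $B(N):=\{x\in\Z^d:|x|\le N\}$ and $\partial B(N):=\{x\in\Z^d:|x|=\lfloor N\rfloor\}$. The critical \textit{one-arm probability}
\[
\theta(N):=\PP\Big[\bm0\xleftrightarrow{\widetilde E^{\ge0}}\partial B(N)\Big]
\]
is the probability that some path in $\widetilde E^{\ge0}$ joins $\bm0$ to $\partial B(N)$. Ding and Wirth \cite{DW} obtained polynomial bounds on $\theta(N)$, and Werner \cite{Werner} described the mean-field picture expected for $d>6$. The sharp order in these dimensions was found by Cai and Ding \cite{CD}, and it is their theorem that we reprove.

\begin{theorem}\label{thm}
For every $d>6$, there are $C_1(d),C_2(d)>0$ such that
\[
C_1N^{-2}\le\theta(N)\le C_2N^{-2},\qquad\forall N\ge1.
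\]
\end{theorem}

\begin{remark}
The condition $d>6$ is necessary. The order of $\theta(N)$ is $N^{1-d/2}$ for $3\le d\le5$ (see Cai and Ding \cite{CDlow}, and also Drewitz, Pr\'evost and Rodriguez \cite{DPRlow} for $d=3$), and it is $N^{-2}\sqrt{\log N}$ for $d=6$ (see Gao \cite{Gao}).
\end{remark}

For bond percolation, the corresponding estimate was derived from two-point function bounds by Kozma and Nachmias \cite{KN}, through a regularity theory for the cluster. The proof in \cite{CD} carries that theory over to the loop soup. Dewan and Muirhead \cite{DM} introduced another approach, in which the critical cluster is compared with a subcritical one by means of relative entropy. It was developed by Hutchcroft \cite{Hutchcroft}, and by van Engelenburg, Garban, Panis and Severo \cite{EGPS}, who combined it with an induction on scales to get the sharp bound for spread-out percolation. See Panis and Schapira \cite{PS} for a further short route.

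The entropy method was recently brought to the GFF by Rodriguez, Shi and Zhang \cite{RSZ} and independently by Gao \cite{Gao}. Their proofs of Theorem \ref{thm} are the simplest earlier ones known to us, and the closest to ours. (Both papers go beyond Theorem \ref{thm}: the first treats general graphs, and the second all $d\ge3$.) Their upper bounds have three steps:
\begin{enumerate}
\item pass to the loop soup by Lupu's isomorphism, and bound the entropy cost of a mass of order $N^{-2}$ by exploring the loops of the cluster;
\item prove a contraction inequality of Simon--Lieb type, which bounds the massive one-arm probability by a small multiple of the massless one at a smaller scale;
\item iterate the resulting recursion.
\end{enumerate}

We keep the idea of comparing with a massive field, and simplify the argument in two ways.

First, we remove Steps (2) and (3) by a different choice of mass. To bound the probability of reaching the hyperplane $\{x_1=N\}$, we take
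\begin{equation}\label{mass}
m(x):=\big(1+|x_1-N|\big)^{-2}.
\end{equation}
Let $G_m$ be the massive Green's function. The entropy cost will be at most a constant times $\sum_zG_m(\bm0,z)m(z)^2$. Since $m=1$ on the hyperplane, a union bound shows that the same sum controls the massive one-arm probability. Since $m$ satisfies $\Delta m\le\frac45m^2$, where $\Delta$ is the generator of the walk, this sum is at most $5m(\bm0)\le5N^{-2}$ by the maximum principle. The function \eqref{mass} is a lattice form of the barrier of Keller \cite{Keller} and Osserman \cite{Osserman} for $\Delta u=u^2$, the equation that governs hitting probabilities of super-Brownian motion (see Iscoe \cite{Iscoe}).

Second, we replace Step (1) by a few lines of linear algebra. The field outside the cluster is conditionally Gaussian, so the likelihood ratio of the cluster is given by a determinant. The entropy bound is then the inequality $\log\det Q\le\tr(Q-\Id)$, followed by a second moment estimate (Lemma \ref{lem_tree}). The same estimate also gives the lower bound in Theorem \ref{thm}, for which \cite{RSZ} uses the explicit law of the cluster capacity.

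As a result, the proof uses no isomorphism theorem, exploration process, or BK or FKG inequality. Apart from textbook facts on Gaussian vectors and Brownian motion, we quote only the two random walk estimates in \eqref{green}.

\section{Preliminaries}

\subsection{Conventions}
From now on $d>6$. The letters $C$ and $c$ stand for positive constants that depend only on $d$ and may change from line to line. Since $\theta(N)=\theta(\lfloor N\rfloor)$, we assume that $N$ is a positive integer. We write $x\sim y$ for adjacent lattice points, and $\ip fg:=\sum_xf(x)g(x)$.

\subsection{Random walk estimates}
By \cite[Theorem 4.3.1 and Chapter 2]{LL}, for all $x,y\in\Z^d$ and $n\ge1$,
\begin{equation}\label{green}
c(1+|x-y|)^{2-d}\le G(x,y)\le C(1+|x-y|)^{2-d},\qquad \PP(S_n=S_0)\le Cn^{-d/2}.
\end{equation}
The decisive consequence of $d>6$ is that for every $z\in\Z^d$,
\begin{equation}\label{triangle}
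\sum_{x,y\in\Z^d}G(z,x)G(x,y)G(y,z)=\sum_{n\ge0}\binom{n+2}{2}\PP(S_n=S_0)\le C.
\end{equation}

\subsection{Mass and Green's function in a box}
We work in $\Lambda:=B(R)$, where $R\ge2N$ will be sent to infinity. Functions on $\Lambda$ are viewed as vectors and are extended by zero outside $\Lambda$. Define the $\Lambda\times\Lambda$ matrix $L$ by $Lf(x):=f(x)-\frac1{2d}\sum_{y\sim x}f(y)$. It is positive definite, and
\begin{equation}\label{form}
\ip f{Lf}=\frac1{2d}\sum_{\{x,y\}:\,x\sim y}\big(f(x)-f(y)\big)^2\le2\ip ff.
\end{equation}

A \textit{mass} is a function $m:\Lambda\to[0,1]$. We set $M:=\diag(m)$ and $G_m:=(L+M)^{-1}$. In particular $G_0=L^{-1}$, and we have the resolvent identity
\begin{equation}\label{resolvent}
G_0-G_m=G_0MG_m.
\end{equation}
The entry $G_m(x,y)$ is the sum of $(2d)^{-n}\prod_{i=0}^n(1+m(\eta_i))^{-1}$ over all nearest-neighbor paths $(\eta_0,\dots,\eta_n)$ in $\Lambda$ from $x$ to $y$. Hence $G_0(x,y)\to G(x,y)$ as $R\to\infty$, and
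\begin{equation}\label{compare}
0\le G_m(x,y)\le G(x,y),\qquad G_m(x,x)\ge\tfrac12.
\end{equation}
Since $G_m$ has non-negative entries, we have the maximum principle
\begin{equation}\label{maximum}
(L+M)f\ge g\ \text{ on }\Lambda\quad\Longrightarrow\quad G_mg\le f\ \text{ on }\Lambda.
\end{equation}
For example, taking $f=\ind_\Lambda$ and $g=m$ gives
\begin{equation}\label{total}
\sum_{x\in\Lambda}G_m(z,x)m(x)\le1,\qquad\forall z\in\Lambda.
\end{equation}

\subsection{Massive GFF and sign cluster}
Under $\PP_m$ (with expectation $\EE_m$), let $\phi$ be the centered Gaussian vector on $\Lambda$ with covariance $G_m$, and let $\widetilde\phi$ be obtained from $\phi$ by adding the same bridges as before. An edge $e$ is \textit{open} if $\widetilde\phi$ has no zero on $I_e$. Let $\cC\subset\Lambda$ be the set of lattice points joined to $\bm0$ by open edges, including $\bm0$ itself. Then
\begin{equation}\label{limit}
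\theta(N)=\tfrac12\lim_{R\to\infty}\PP_0\big[\cC\cap\partial B(N)\ne\emptyset\big].
\end{equation}
Indeed, under $\PP$, almost surely no bridge has minimum exactly $0$. By the symmetry $\widetilde\phi\mapsto-\widetilde\phi$, it follows that $2\theta(N)$ is the probability that open edges in $B(N)$ join $\bm0$ to $\partial B(N)$. Given $\phi$, the probability of this event is the same function of $\phi|_{B(N)}$ under $\PP$ and under $\PP_0$. Finally, the law of $\phi|_{B(N)}$ under $\PP_0$ converges in total variation to its law under $\PP$, because these are non-degenerate Gaussian laws and the covariances converge.

\section{Main tools}

Throughout this section, $m$ is an arbitrary mass.

\subsection{Markov property}
For each edge $e=\{x,y\}$ with $x\in\cC$ and $y\in\Lambda\setminus\cC$, let $t_e\in(0,d)$ be the distance from $x$ to the first zero of $\widetilde\phi$ on $I_e$. We define
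\[
\xi:=\phi\ind_{\cC},\qquad\cF:=\sigma\big(\cC,\xi,(t_e)_e\big),
\]
and, for $y\in\Lambda\setminus\cC$,
\[
\kappa(y):=\sum_{x\in\cC:\,x\sim y}\Big(\frac1{2(d-t_{\{x,y\}})}-\frac1{2d}\Big)\ge0.
\]
Let $\Gamma_m$ be the inverse of the restriction of $L+M+\diag(\kappa)$ to $\Lambda\setminus\cC$, completed by zeros to a $\Lambda\times\Lambda$ matrix. The next lemma is a case of the strong Markov property of $\widetilde\phi$ (see \cite{Lupu}). We include a direct proof.

\begin{lemma}\label{lem_markov}
Under $\PP_m$ and given $\cF$, the vector $\phi-\xi$ is centered Gaussian with covariance $\Gamma_m$. In particular,
\begin{equation}\label{moments}
\EE_m[\phi\mid\cF]=\xi,\qquad\EE_m\big[\xi\xi^{\mathsf T}\big]=\EE_m[G_m-\Gamma_m].
\end{equation}
\end{lemma}

\begin{proof}
Let $p_t(a):=(4\pi t)^{-1/2}e^{-a^2/(4t)}$. By \eqref{form}, the density of $\phi$ is proportional to $e^{-\ip\phi{M\phi}/2}\prod p_d(\phi_x-\phi_y)$, where the product is over the edges $\{x,y\}$ that meet $\Lambda$.

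Fix $U\subset\Lambda$ containing $\bm0$. We have $\cC=U$ if and only if the open edges inside $U$ connect $U$, and every edge from $U$ to $\Lambda\setminus U$ contains a zero. Given $\phi$, different edges are independent, and the probability of the first condition depends only on $\phi|_U$. As for the second, by the strong Markov property of Brownian motion, a bridge from $\phi_x$ to $\phi_y$ has its first zero in $\mathrm dt$ with probability
\[
\frac{q_t(\phi_x)\,p_{d-t}(\phi_y)}{p_d(\phi_x-\phi_y)}\,\mathrm dt,
\]
where $q_t(a)$ is the density of the hitting time of $0$ from $a$. Thus, in the joint density of $\phi$ and $(t_e)_e$ on $\{\cC=U\}$, each factor $p_d(\phi_x-\phi_y)$ with $x\in U$ and $y\in\Lambda\setminus U$ is replaced by $q_{t_e}(\phi_x)p_{d-t_e}(\phi_y)$. Writing $\psi:=\phi\ind_{\Lambda\setminus U}$, this density is therefore a function of $\phi|_U$ and $(t_e)_e$ multiplied by
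\[
\exp\Big(-\tfrac12\ip\psi{(L+M)\psi}-\tfrac12\sum_{y\in\Lambda\setminus U}\kappa(y)\psi_y^2\Big).
\]
This proves the first claim. It follows that $\EE_m[\phi\mid\cF]=\xi$ and $\EE_m[\phi\phi^{\mathsf T}\mid\cF]=\xi\xi^{\mathsf T}+\Gamma_m$, which gives \eqref{moments}.
\end{proof}

\subsection{Two-point function}
If $x\in\cC$, then $\phi_x$ and $\phi_{\bm0}$ have the same sign. Otherwise, by Lemma \ref{lem_markov}, $\phi_x$ is symmetric given $\cF$. The classical formula for the sign correlation of two Gaussian variables now yields Lupu's identity \cite[Proposition 5.2]{Lupu}: for $x\in\Lambda$,
\[
\PP_m(x\in\cC)=\EE_m[\sgn(\phi_{\bm0})\sgn(\phi_x)]=\frac2\pi\arcsin\frac{G_m(\bm0,x)}{\sqrt{G_m(\bm0,\bm0)G_m(x,x)}}.
\]
By \eqref{compare} and the bound $\frac2\pi\arcsin s\le s$ on $[0,1]$, we get
\begin{equation}\label{twopoint}
\PP_m(x\in\cC)\le2G_m(\bm0,x).
\end{equation}

\subsection{Tree bound}
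The following estimate plays the role of the tree-graph inequality of Aizenman and Newman \cite{AN}, whose loop soup version is used in \cite{Werner,CD}. Its proof is a weighted form of the bound of capacity by volume, which is applied to this model in \cite{DPRvol,RSZ}.

\begin{lemma}\label{lem_tree}
For every $\rho:\Lambda\to\mathbb R$,
\[
\EE_m\big[\ip\rho\xi^2\big]\le C\sum_{z\in\Lambda}G_m(\bm0,z)\,(G_m\rho)(z)^2.
\]
\end{lemma}

\begin{proof}
Let $\cC^+$ consist of $\cC$ and its neighbors in $\Lambda$. Set $f:=G_m\rho$ and $g:=f\ind_{\Lambda\setminus\cC^+}$. Every positive definite matrix $Q$ satisfies $\ip a{Q^{-1}a}\ge2\ip ab-\ip b{Qb}$ for all vectors $a,b$. Since $g$ vanishes on $\cC$ and on the support of $\kappa$, this gives
\[
\ip\rho{\Gamma_m\rho}\ge2\ip\rho g-\ip g{(L+M)g}.
\]
Using $\rho=(L+M)f$, and then \eqref{form} and $m\le1$, we obtain
\[
\ip\rho{(G_m-\Gamma_m)\rho}\le\ip{f-g}{(L+M)(f-g)}\le3\sum_{z\in\cC^+}f(z)^2.
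\]
By \eqref{moments}, the left-hand side has expectation $\EE_m[\ip\rho\xi^2]$. On the other hand, $(L+M)G_m=\Id$ implies $\frac1{2d}\sum_{x\sim z}G_m(\bm0,x)\le2G_m(\bm0,z)$. Thus \eqref{twopoint} and a union bound give $\PP_m(z\in\cC^+)\le(2+8d)G_m(\bm0,z)$, which completes the proof.
\end{proof}

\section{Proof of the lower bound}

As in \cite{KN,CD}, we use the second moment method, here with the points of $\cC$ weighted by the field.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm}]
Let $\rho$ be the indicator of $B(2N)\setminus B(N)$, and let $X:=\ip\rho\xi$. If $X\ne0$, then $\cC$ meets $\partial B(N)$. By \eqref{moments}, Gaussian regression on $\phi_{\bm0}$ and \eqref{green}, for all large enough $R$,
\[
\EE_0|X|\ge\EE_0\big[\sgn(\phi_{\bm0})X\big]=\EE_0\big[\sgn(\phi_{\bm0})\ip\rho\phi\big]=\sqrt{\frac2{\pi G_0(\bm0,\bm0)}}\,(G_0\rho)(\bm0)\ge cN^2.
\]
By \eqref{green} and \eqref{compare}, $(G_0\rho)(z)$ is at most $CN^2$ when $|z|\le4N$, and at most $CN^d|z|^{2-d}$ when $|z|>4N$. Thus Lemma \ref{lem_tree} with $m=0$ gives
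\[
\EE_0[X^2]\le CN^4\sum_{|z|\le4N}(1+|z|)^{2-d}+CN^{2d}\sum_{|z|>4N}|z|^{6-3d}\le CN^6.
\]
Hence $\PP_0(X\ne0)\ge(\EE_0|X|)^2/\EE_0[X^2]\ge cN^{-2}$, and we conclude by \eqref{limit}.
\end{proof}

\section{The error of adding a mass}

For a mass $m$ and $z\in\Lambda$, we define the weighted triangle diagram
\[
T_m(z):=(G_mMG_0MG_m)(z,z).
\]
The next proposition is our counterpart of the entropy bounds in \cite{RSZ,Gao}.

\begin{proposition}\label{prop_error}
For every mass $m$ and every event $\mathsf A\in\cF$,
\[
\PP_0(\mathsf A)\le2\PP_m(\mathsf A)+C\sum_{z\in\Lambda}G_m(\bm0,z)T_m(z).
\]
\end{proposition}

\begin{proof}
Let $Z:=\EE_m[\mathrm d\PP_0/\mathrm d\PP_m\mid\cF]$. Since $\log Z\le Z/2$ and $\log Z\le Z-1$, we have $Z\ind_{\mathsf A}\le2\cdot\ind_{\mathsf A}+2(Z-1-\log Z)$. Taking expectations gives a Pinsker-type inequality as in \cite{DM,RSZ,Gao}:
\begin{equation}\label{pinsker}
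\PP_0(\mathsf A)\le2\PP_m(\mathsf A)+\EE_m[-2\log Z].
\end{equation}

We now compute $Z$. Set
\[
D:=M^{1/2},\qquad J:=\Id+DG_0D,\qquad K:=\Id-D\Gamma_mD.
\]
By \eqref{resolvent}, $J^{-1}=\Id-DG_mD$. Likewise, $\Gamma_0-\Gamma_m=\Gamma_0M\Gamma_m$ gives $K^{-1}=\Id+D\Gamma_0D$. In particular, $J$ and $K$ are both positive definite. The law of the bridges given $\phi$ does not depend on $m$, so
\[
\frac{\mathrm d\PP_0}{\mathrm d\PP_m}=(\det J)^{-1/2}e^{\ip\phi{M\phi}/2}=(\det J)^{-1/2}e^{\ip\xi{M\xi}/2}\,e^{\ip{\phi-\xi}{M(\phi-\xi)}/2}.
\]
By Lemma \ref{lem_markov}, the last factor has conditional expectation $(\det K)^{-1/2}$ given $\cF$. Therefore,
\begin{equation}\label{logZ}
-2\log Z=\log\det(JK)-\ip\xi{M\xi}.
\end{equation}
The matrix $JK$ is similar to $J^{1/2}KJ^{1/2}$, so its eigenvalues are positive, and
\[
\log\det(JK)\le\tr(JK-\Id)=\tr\big(J(K-J^{-1})\big)=\tr\big(JD(G_m-\Gamma_m)D\big).
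\]
By \eqref{moments}, the right-hand side has expectation
\[
\EE_m\ip{D\xi}{JD\xi}=\EE_m\ip\xi{M\xi}+\EE_m\ip\xi{MG_0M\xi}.
\]
The first term cancels against the last term of \eqref{logZ}, and we are left with
\[
\EE_m[-2\log Z]\le\EE_m\ip\xi{MG_0M\xi}.
\]

Finally, write the positive semi-definite matrix $MG_0M$ as a finite sum $\sum_k\rho_k\rho_k^{\mathsf T}$. Then $\sum_k(G_m\rho_k)(z)^2=T_m(z)$, so Lemma \ref{lem_tree} yields
\[
\EE_m\ip\xi{MG_0M\xi}=\sum_k\EE_m\big[\ip{\rho_k}\xi^2\big]\le C\sum_{z\in\Lambda}G_m(\bm0,z)T_m(z).
\]
Together with \eqref{pinsker}, this proves the proposition.
\end{proof}

\section{Proof of the upper bound}

In this section, $m$ is the inverse-square mass \eqref{mass}, restricted to $\Lambda$. All that remains is a deterministic lemma.

\begin{lemma}\label{lem_mass}
For every $z\in\Lambda$,
\begin{align}
\sum_{x\in\Lambda}G_m(z,x)m(x)^2&\le5m(z),\label{barrier}\\
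T_m(z)&\le Cm(z)^2.\label{local}
\end{align}
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm} assuming Lemma \ref{lem_mass}]
Let $\mathsf A$ be the event that $\cC$ meets $H:=\{x\in\Lambda:x_1=N\}$. Since $m=1$ on $H$, \eqref{twopoint} gives
\[
\PP_m(\mathsf A)\le2\sum_{z\in H}G_m(\bm0,z)\le2\sum_{z\in\Lambda}G_m(\bm0,z)m(z)^2.
\]
Hence, by Proposition \ref{prop_error}, \eqref{local} and \eqref{barrier},
\[
\PP_0(\mathsf A)\le C\sum_{z\in\Lambda}G_m(\bm0,z)m(z)^2\le Cm(\bm0)\le CN^{-2}.
\]
By lattice symmetry, $\PP_0[\cC\cap\partial B(N)\ne\emptyset]\le2d\,\PP_0(\mathsf A)$. The constants do not depend on $R$, so the upper bound follows from \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_mass}]
Let $r:=1+|z_1-N|$, so that $m(z)=r^{-2}$.

We start with \eqref{barrier}. If $r=1$, then $m$ is maximal at $z$, and $Lm(z)\ge0$. If $r\ge2$, then, since setting $m$ to zero outside $\Lambda$ can only increase $Lm(z)$,
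\[
-Lm(z)\le\frac1{2d}\Big(\frac1{(r-1)^2}+\frac1{(r+1)^2}-\frac2{r^2}\Big)=\frac{3r^2-1}{d\,r^2(r^2-1)^2}\le\frac{16}{3d\,r^4}\le\frac45m(z)^2.
\]
Here we used $r^2-1\ge\frac34r^2$ and $d\ge7$. Thus $(L+M)m\ge\frac15m^2$ everywhere on $\Lambda$, and \eqref{barrier} follows from \eqref{maximum}.

For \eqref{local}, let $\nu(x):=m(x)G_m(x,z)$. Write $\nu=\nu'+\nu''$, where $\nu'$ is the restriction of $\nu$ to $\{x:|x-z|\le r/2\}$. As all entries are non-negative,
\[
T_m(z)=\ip\nu{G_0\nu}\le\ip{\nu'}{G_0\nu'}+2\ip{\nu''}{G_0\nu}.
\]
On the support of $\nu'$ we have $m\le4m(z)$, so \eqref{compare} and \eqref{triangle} give
\[
\ip{\nu'}{G_0\nu'}\le16m(z)^2\sum_{x,y\in\Z^d}G(z,x)G(x,y)G(y,z)\le Cm(z)^2.
\]
For $x$ in the support of $\nu''$, \eqref{resolvent}, \eqref{compare} and \eqref{green} give
\[
(G_0\nu)(x)=G_0(x,z)-G_m(x,z)\le G(x,z)\le Cr^{2-d}\le Cm(z)^2.
\]
Since $\sum_x\nu''(x)\le1$ by \eqref{total}, we get $\ip{\nu''}{G_0\nu}\le Cm(z)^2$. This proves \eqref{local}, and with it Theorem \ref{thm}.
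\end{proof}

\end{document}
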